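# Existence of optimal quantizers by a diagonal argument and Fatou's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graf, Luschgy and Pagès proved that a Radon random vector in a Banach space has optimal quantizers of every size and every order $r>0$, provided closed balls satisfy an intersection condition. We give a short proof of the full theorem. It uses only a diagonal subsequence, the triangle inequality and Fatou's lemma. We also replace the lifting argument in their application to continuous processes by a single formula, which shows that optimal quantizers for the supremum norm can be chosen lower semicontinuous.

## 1. Introduction

### The theorem

Let $E$ be a real Banach space and $F\subset E$ a closed subspace. Write $B(x,t)=\{y\in E:\|x-y\|\le t\}$. The pair $(F,E)$ is **admissible** if every family of balls $B(x,t)$, with $x\in F$ and $t>0$, has a common point whenever each of its finite subfamilies does.

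An $E$-valued Borel random vector is **Radon** if its law is inner regular with respect to compact sets. The main theorem of Graf, Luschgy and Pagès is the following.

**Theorem 1** ([GLP, Theorem 1]). *Let $(F,E)$ be admissible, $0<r<\infty$ and $n\ge1$. Let $X$ be a Radon random vector in $E$ with $\mathbb P(X\in F)=1$ and $\mathbb E\|X\|^r<\infty$. Then the distortion*
$$
\Phi(a)=\mathbb E\min_{1\le i\le n}\|X-a_i\|^r,\qquad a=(a_1,\dots,a_n)\in E^n,
$$
*attains its infimum.*

Repetitions among the $a_i$ are allowed. A minimizer therefore gives a best set of at most $n$ points, called an *$L^r$-optimal $n$-quantizer*.

### Previous work

Existence was first proved by Cuesta and Matrán [CM] for uniformly convex spaces and by Pärna [P] for reflexive spaces. The case $n=1$, $F=E$ of Theorem 1 is due to Herrndorf [H].

The simplest earlier proof of the full theorem that I know is the one in [GLP]. It has four stages.

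1. Give $E$ the topology generated by the complements of the balls centred in $F$. This topology is usually not Hausdorff.
2. Deduce from admissibility that $E$ is quasi-compact, which is an instance of Alexander's subbase theorem. Then pass to the product $E^n$.
3. Prove that $\Phi$ is lower semicontinuous in this topology when $X$ takes finitely many values.
4. Approximate a general $X$ in $L^r$ by finitely valued vectors, and transfer lower semicontinuity by a uniform estimate. The cases $r\ge1$ and $r<1$ are treated separately.

More recent existence results for Fréchet means (the case $n=1$) assume that a suitable weak convergence or topology is given; see Jaffe [J] and Bartl, Lugosi, Oliveira and Rico [BLOR, Appendix A]. Section 3 shows that an admissible space need not have a weak convergence in the sense of [J].

### What is new

The main contribution is the proof in Section 2, which needs none of the four stages above. We do not make a minimizing sequence converge in any topology. We only make its *distances to countably many points* converge. Admissibility then directly supplies points whose distances are no larger than these limits. The argument treats all $n$ and $r$ at once, and it does not require the minimizing sequence to be bounded.

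Section 3 records what the same proof gives in metric spaces. Section 4 gives a short proof of the existence theorem for continuous processes [GLP, Theorem 3], with an additional regularity conclusion. The separate results of [GLP] on error bounds and stationarity are not treated here.

The tools are classical. Combining a minimizing sequence with Fatou's lemma is the direct method of the calculus of variations. The limit functions $x\mapsto\lim_k\|x-a^k\|$ are, up to a sign convention, the *types* of Krivine and Maurey [KM]. Compactness of families of distance functions is also used in quantization theory, for example in [A]. My attributions to [CM], [P] and [H] follow [GLP]. I have not compared the argument with the texts of those three papers or of the monograph [LP], and I claim no priority for the method in the special cases covered by those three papers.

## 2. Proof of Theorem 1

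Since $X$ is Radon, it lies almost surely in a countable union $K$ of compact sets. Let $D$ be a countable dense subset of the separable set $K\cap F$. Then $D\subset F$, and $X\in\overline D$ almost surely.

Choose $a^k=(a^k_1,\dots,a^k_n)\in E^n$ with $\Phi(a^k)\to\inf\Phi$. After passing to a diagonal subsequence, we may assume that
$$
\rho_i(x):=\lim_{k\to\infty}\|x-a_i^k\|\in[0,\infty]
$$
exists for each of the countably many pairs $(i,x)$ with $i\le n$ and $x\in D$.

Fix $i$, and consider the balls $B(x,t)$ with $x\in D$ and $\rho_i(x)<t<\infty$. Each of them contains $a_i^k$ for all large $k$, so any finitely many of them meet. By admissibility they have a common point $b_i\in E$. (If there are no such balls, take $b_i=0$.) Thus $\|x-b_i\|\le\rho_i(x)$ for every $x\in D$.

For $y\in\overline D$ and $x\in D$, the triangle inequality now gives
$$
\|y-b_i\|\le\|y-x\|+\rho_i(x)\le 2\|y-x\|+\liminf_k\|y-a_i^k\|.
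$$
Since $\|y-x\|$ can be made arbitrarily small,
$$
\|y-b_i\|\le\liminf_k\|y-a_i^k\|\qquad(y\in\overline D,\ i\le n).\tag{1}
$$

Put $b=(b_1,\dots,b_n)$. A lower limit commutes with a finite minimum and with $u\mapsto u^r$. So (1) and Fatou's lemma give
$$
\Phi(b)\le\mathbb E\,\liminf_k\,\min_i\|X-a_i^k\|^r\le\liminf_k\Phi(a^k)=\inf\Phi .\qquad\blacksquare
$$

This completes the proof. The remaining sections are complements to it.

## 3. Scope of the argument

The proof used neither linearity, completeness nor the moment assumption. It therefore gives the following statement, which includes the order $r=\infty$.

**Theorem 2.** *Let $(M,d)$ be a metric space, $D\subset M$ a countable set, and $X$ a Borel random element with $X\in\overline D$ almost surely. Assume:*

$(*)$ *every countable family of closed balls of positive radius centred in $D$ has a common point whenever each finite subfamily does.*

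*For $a\in M^n$ put $Y_a=\min_i d(X,a_i)$. Let $\varphi:[0,\infty)\to[0,\infty]$ be nondecreasing and lower semicontinuous. Then each of the functionals*
$$
a\mapsto\mathbb E\,\varphi(Y_a),\qquad a\mapsto\operatorname{ess\,sup}Y_a
$$
*attains its infimum on $M^n$.*

*Proof.* Take a minimizing sequence for the functional in question. Construct a subsequence $(a^k)$ and a tuple $b$ as in Section 2, using only rational radii $t$. Inequality (1) gives $Y_b\le\liminf_kY_{a^k}$ almost surely.

It follows that $\operatorname{ess\,sup}Y_b\le\liminf_k\operatorname{ess\,sup}Y_{a^k}$, which settles the second functional.

For the first, note that $\min(Y_b,Y_{a^k})\to Y_b$ almost surely. Hence, almost surely,
$$
\varphi(Y_b)\le\liminf_k\varphi\bigl(\min(Y_b,Y_{a^k})\bigr)\le\liminf_k\varphi(Y_{a^k}),
$$
and Fatou's lemma applies. $\blacksquare$

**Condition $(*)$ is exactly what (1) requires.** Suppose that every sequence in $M$ has a subsequence and a point $b$ satisfying the metric version of (1). Let $B_1,B_2,\dots$ be closed balls centred in $D$ with the finite intersection property, and choose $a^k\in B_1\cap\dots\cap B_k$. Applying (1) at the centre of $B_j$ shows that $b\in B_j$ for every $j$. So $(*)$ holds.

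**Inequality (1) cannot be required for all $y\in E$.** Let $\Gamma=\{-1,1\}^{\mathbb N}$ and $E=\ell^\infty(\Gamma)$. The pair $(E,E)$ is admissible because closed balls are weak\* compact. Put $a^k(\gamma)=\gamma_k$. Given any subsequence, split its indices into two disjoint infinite sets $A$ and $A'$, and define
$$
y=2\cdot\mathbf 1_{\{\gamma\,:\,\gamma\equiv1\text{ on }A\}},\qquad
y'=-2\cdot\mathbf 1_{\{\gamma\,:\,\gamma\equiv-1\text{ on }A'\}}.
$$
Then $\|y-a^k\|=1$ for $k\in A$, and $\|y'-a^k\|=1$ for $k\in A'$. Since $\|y-y'\|=4$, no point $b$ satisfies (1) at both $y$ and $y'$.

Thus $E$ has no notion of convergence in which bounded sequences have convergent subsequences and all distance functions are lower semicontinuous. These are axioms (W1) and (W2) of [J]. Restricting $y$ to a separable set is what makes a sequential proof possible in the generality of Theorem 1.

## 4. Continuous processes

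Let $T$ be a compact metric space. Let $\mathcal C$ and $\mathcal M$ be the spaces of continuous and of bounded Borel functions $T\to\mathbb R^d$, respectively. Both carry the norm $\|f\|=\sup_{s\in T}|f(s)|_\infty$.

Theorem 3 of [GLP] states that $(\mathcal C,\mathcal M)$ is admissible. It is proved there by passing to $L^\infty$ and constructing a Borel lifting from essential upper limits. One can instead use the supremum formula familiar from the extension theorems of McShane [M] and Nachbin [N].

**Lemma 3.** *Let $(f_j,t_j)_{j\in J}$ be a nonempty family in $\mathcal C\times[0,\infty)$ with $\|f_j-f_l\|\le t_j+t_l$ for all $j,l$. Then some $g\in\mathcal M$ with lower semicontinuous coordinates satisfies $\|f_j-g\|\le t_j$ for all $j$.*

*Proof.* Working coordinatewise, we may assume $d=1$. Put
$$
g=\sup_{j\in J}\,(f_j-t_j).
$$
The hypothesis gives $f_j-t_j\le f_l+t_l$ for all $j,l$. Hence $f_l-t_l\le g\le f_l+t_l$ for every $l$, and in particular $g$ is bounded. As a supremum of continuous functions, $g$ is lower semicontinuous, and therefore Borel. $\blacksquare$

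**Theorem 4.** *The pair $(\mathcal C,\mathcal M)$ is admissible. Let $0<r<\infty$ and $n\geq1$, and let $X$ be a pathwise continuous $\mathbb R^d$-valued process on $T$ with $\mathbb E\|X\|^r<\infty$. Then $X$ has an $L^r$-optimal $n$-quantizer $\alpha\subset\mathcal M$ whose elements have lower semicontinuous coordinates. This $\alpha$ is also optimal in $L^\infty(\mu;\mathbb R^d)$ for every finite Borel measure $\mu$ on $T$ with full support.*

*Proof.* If two balls $B(f_j,t_j)$ and $B(f_l,t_l)$ meet, then $\|f_j-f_l\|\le t_j+t_l$. So Lemma 3 gives admissibility.

Since $\mathcal C$ is a separable Banach space, $X$ is Radon. Theorem 1 gives an optimal quantizer in $\mathcal M$. For each of its elements $h$, apply Lemma 3 to the family $(f,\|f-h\|)_{f\in\mathcal C}$. This yields $g$ with lower semicontinuous coordinates such that
$$
\|f-g\|\le\|f-h\|\qquad(f\in\mathcal C).
$$
Replacing each $h$ by its $g$ does not increase the distortion, and gives $\alpha$.

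Finally, let $\mu$ have full support, so that the supremum norm and the $L^\infty(\mu)$ norm agree on $\mathcal C$. For any $h\in L^\infty(\mu;\mathbb R^d)$, Lemma 3 then applies to the family $(f,\|f-h\|_{L^\infty})_{f\in\mathcal C}$. Replacing the elements of an arbitrary $n$-quantizer $\beta\subset L^\infty(\mu;\mathbb R^d)$ by the resulting functions gives an $n$-quantizer $\beta'\subset\mathcal M$. Therefore
$$
\mathbb E\min_{g\in\alpha}\|X-g\|_{L^\infty}^r
\le\mathbb E\min_{g\in\alpha}\|X-g\|^r
\le\mathbb E\min_{g\in\beta'}\|X-g\|^r
\le\mathbb E\min_{h\in\beta}\|X-h\|_{L^\infty}^r .\qquad\blacksquare
$$

Section 2.1 of [GLP] remarks that nothing was known about the pathwise regularity of optimal quantizers in $L^\infty$. Theorem 4 shows that lower semicontinuous ones always exist for continuous processes. Continuous ones need not exist, by the example in [GLP, Section 2.2].
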